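\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Long-time Behavior of the Planar Coulomb Gas\\ in a Nonconvex Analytic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean-field dynamics of a planar Coulomb gas, that is, the aggregation equation with Newtonian repulsion, in an external potential $V$. If $V$ has several wells, the equilibria can form continua along which the energy varies, and the \L ojasiewicz--Simon inequality fails. We prove that, for real analytic $V$ with $\Delta V>0$, every solution with uniformly bounded density and support nevertheless converges strongly to a single equilibrium. No convexity or symmetry is required, and the free boundaries of the equilibria may be singular. For a general analytic potential, we show that convergence can fail only if limiting droplets touch the zero set of $\Delta V$.
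\end{abstract}

\section{Introduction}

This paper is concerned with the following model for a cloud of repelling charges in the plane:
\begin{align}
 \rho_t+\nabla\cdot(\rho v)&=0,\label{1}\\
 v&=-\nabla\Phi_\rho-\beta\nabla^\perp\Phi_\rho,\label{2}\\
 \Phi_\rho&=V+g*\rho,\qquad g(x)=-\frac1{2\pi}\log|x|,\label{3}
\end{align}
in $\R^2\times\R^+$. The unknown $\rho$ is a probability density, $V:\R^2\to\R$ is a given potential, $\nabla^\perp=(-\partial_2,\partial_1)$, and $\beta\in\R$ is a constant. For $\beta=0$ the system is the Wasserstein gradient flow of
\[
 E(\rho)=\int V\rho\,dx+\frac12\iint g(x-y)\rho(x)\rho(y)\,dx\,dy .
\]
It describes the mean-field limit of a Coulomb gas \cite{BCF,Se} and the density of vortices in a superconductor \cite{E,CRS}. The parameter $\beta$ accounts for the mixed, partly conservative, vortex dynamics considered in \cite{DS}.

We impose the initial condition
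\begin{equation}\label{4}
 \rho|_{t=0}=\rho_0,\qquad \rho_0\in L^\infty(\R^2)\ \text{a compactly supported probability density.}
\end{equation}
By a \emph{solution} we mean a weakly continuous distributional solution whose density and support are bounded on bounded time intervals. Solutions in this class are constructed by the Yudovich scheme (cf. \cite{LZ,BLL,CCCF}, and \cite{AS} for a variational approach). Our arguments apply to any such solution. A solution is called \emph{bounded} if the bounds on density and support are uniform for $t\ge0$. Its $\omega$-limit set $\omega$ is the set of weak-$*$ limit points of $\rho(t)$ in $L^\infty$ as $t\to\infty$.

The dissipation of $E$ implies that $\omega$ consists of equilibria. The problem is whether $\omega$ is a single point. For a quadratic potential this was answered by Bertozzi, Laurent and L\'eger \cite{BLL}. Shu and Tadmor \cite{ST} proved convergence, with a rate, for a class of radial potentials with positive Laplacian. Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} treated the torus with $V$ generated by a neutralizing background charge. For the analogous logarithmic gas on the line, Biane and Speicher \cite{BS} observed that deep wells prevent convergence to the minimizer, and Donati-Martin, Groux and Ma\"ida \cite{DGM} proved convergence for double wells that are shallow enough. In all these convergence theorems the limit is the minimizer of the energy, and is known in advance. As far as we know, the problem has remained open for \eqref{1}--\eqref{3} when there are many equilibria.

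We settle it for strictly subharmonic analytic potentials, the class usually considered in the theory of random normal matrices (cf. \cite{HM}).

\begin{theorem}\label{main}
Let $V$ be real analytic with $\Delta V>0$, and let $\beta\in\R$. For every bounded solution of \eqref{1}--\eqref{4} there is a compact set $K\subset\R^2$ such that, with $\rho_\infty=\Delta V\,\one_K$,
\begin{equation}\label{conv}
 \lim_{t\to\infty}\|\rho(t)-\rho_\infty\|_{L^p}=0,\qquad 1\le p<\infty .
\end{equation}
Moreover, $\nabla\Phi_{\rho_\infty}=0$ on $K$, the function $\Phi_{\rho_\infty}$ takes finitely many values on $K$, and $\partial K$ is locally contained in the zero set of a nonzero real analytic function.
\end{theorem}

Boundedness is automatic for confining potentials (see Lemma \ref{conf}). In particular, we have

\begin{corollary}\label{poly}
Let $V$ be a polynomial with $\Delta V>0$ whose homogeneous part $V_d$ of highest degree is positive away from the origin. Assume that $\beta=0$, or that $V_d$ is radial. Then the conclusions of Theorem \ref{main} hold for every solution of \eqref{1}--\eqref{4}.
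\end{corollary}

When $\Delta V$ is allowed to vanish or to change sign, we obtain the following conditional result, which contains Theorem \ref{main}.

\begin{theorem}\label{gen}
Let $V$ be real analytic, let $\Sigma=\{\Delta V=0\}$, and let $\rho$ be a bounded solution with supports in a closed disc $\overline B_R$. Suppose that $\omega$ has a nonempty relatively open subset whose elements have supports disjoint from $\Sigma$. Then the conclusions of Theorem \ref{main} hold. The hypothesis is satisfied if, for a single $\mu\in\omega$, the field $\nabla\Phi_\mu$ has no zero on $\Sigma\cap\overline B_R$.
\end{theorem}

\begin{remark}
Corollary \ref{poly} covers $V=|P(z)|^2+\varepsilon|z|^2$ for every complex polynomial $P$ and every $\varepsilon>0$. Such potentials can have any number of wells. The limit then depends on $\rho_0$ and need not minimize $E$.
\end{remark}

The standard way to derive uniqueness of the limit from analyticity is the \L ojasiewicz--Simon inequality \cite{Si,J}. That inequality forces the energy to be locally constant on the set of equilibria. Here this is false, because the mass can be divided among the wells in a continuum of ways (see Section \ref{rem}). A second difficulty is that the support of an equilibrium, its \emph{droplet}, may have cusps and double points \cite{Sa}. Near such a droplet the usual parametrization of free boundaries by normal graphs is not available.

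Our proof has three ingredients. First, we construct an analytic equation for the boundary of a droplet which depends on the equilibrium in a Lipschitz way for the energy norm. That the boundary lies in an analytic set goes back to Sakai \cite{Sa} and to Gustafsson and Putinar \cite{GP}, and our equation plays the part of the continued exponential transform in \cite{GP}. The quantitative dependence is the additional information we need. Second, we do not work at an arbitrary limit point. A category argument gives $\mu\in\omega$ near which the singularities of the droplets in $\omega$ do not change type, so that these droplets move in a Lipschitz way. Third, we subtract from $E$ a linear functional that is asymptotically conserved near $\mu$. The difference grows quadratically along $\omega$, and an exit time argument as in \cite{J} gives $\omega=\{\mu\}$.

Section 2 collects the energy law, the a priori bounds and a lemma on roots of polynomials. Section 3 studies the free boundaries of equilibria. The theorems are proved in Section 4. Section 5 contains an example, an extension, and the cases left open.

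\section{Preliminaries}

We identify $\R^2$ with $\C$ and write $\partial=\frac12(\partial_1-i\partial_2)$, $\dbar=\frac12(\partial_1+i\partial_2)$. We denote by $B_r$ the open disc of radius $r$ centered at $0$, and we set $f=\Delta V$. Integrals without a specified measure are taken with respect to area. For fixed $A,R>0$ let
\[
 \cA=\Big\{\rho\in L^\infty(\R^2):\ 0\le\rho\le A,\ \int\rho=1,\ \supp\rho\subset\overline B_R\Big\}.
\]
For $\rho,\sigma\in\cA$ put
\[
 K_\rho=\supp\rho,\qquad D(\rho)=\int\rho|\nabla\Phi_\rho|^2,\qquad
 \delta(\rho,\sigma)=\|\nabla\Phi_\rho-\nabla\Phi_\sigma\|_{L^2(\R^2)} .
\]
Since $\rho-\sigma$ has zero mass, Green's formula gives $\delta(\rho,\sigma)^2=\int(\Phi_\rho-\Phi_\sigma)(\rho-\sigma)$ and
\begin{equation}\label{taylor}
 E(\sigma)-E(\rho)=\int\Phi_\rho(\sigma-\rho)+\frac12\delta(\rho,\sigma)^2 .
\end{equation}
By the Calder\'on--Zygmund estimate, the functions $\Phi_\rho$, $\rho\in\cA$, are bounded in $W^{2,p}_{loc}$ for all $p<\infty$, hence in $C^{1,\alpha}_{loc}$ for all $\alpha<1$. Weak-$*$ convergence in $\cA$ therefore implies convergence of the potentials in $C^1_{loc}$, and convergence for $\delta$. Thus $(\cA,\delta)$ is a compact metric space, its topology is the weak-$*$ topology, and $E$ and $D$ are continuous on it.

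Let $\cS=\{\mu\in\cA: D(\mu)=0\}$ be the set of equilibria. If $\mu\in\cS$, then $\nabla\Phi_\mu=0$ on $K_\mu$. Hence $f-\mu=\Delta\Phi_\mu=0$ a.e. on $K_\mu$, that is,
\begin{equation}\label{eq}
 \mu=f\,\one_{K_\mu}\quad\text{a.e.}
\end{equation}
In particular $f\ge0$ on $K_\mu$.

\begin{lemma}\label{energy}
Let $\rho$ be a solution with values in $\cA$. Then
\begin{equation}\label{law}
 \frac{d}{dt}E(\rho(t))=-D(\rho(t)),\qquad \int_0^\infty D(\rho(t))\,dt<\infty,\qquad \lim_{t\to\infty}D(\rho(t))=0 .
\end{equation}
The set $\omega$ is a nonempty compact subset of $\cS$, and $E$ is constant on $\omega$.
\end{lemma}

\begin{proof}
Testing \eqref{1} with $\Phi_{\rho(t)}-\Phi_{\rho(s)}$ gives $\delta(\rho(t),\rho(s))\le\int_s^t\|\rho v\|_{L^2}\,d\tau\le C(t-s)$ for $s<t$. Testing with $\Phi_{\rho(s)}$ and using \eqref{taylor}, we obtain the first identity in \eqref{law}. As $E$ is bounded on $\cA$, the function $D(\rho(t))$ is integrable. It is also uniformly continuous, so it tends to zero. The remaining assertions follow from compactness.
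\end{proof}

The field $v$ belongs to $W^{1,p}_{loc}$, locally uniformly in time, and $\nabla\cdot v=\rho-f$. By the renormalization theorem of DiPerna and Lions \cite{DL}, for every $C^1$ function $b(x,\rho)$ with $b(x,0)=0$ we have, in integrated form,
\begin{equation}\label{ren}
 \frac{d}{dt}\int b(x,\rho)=\int\nabla_xb\cdot v+\int(b-\rho\,\partial_\rho b)(\rho-f).
\end{equation}

\begin{lemma}\label{conf}
Let $\supp\rho_0\subset\overline B_R$ and $A\ge\max\{\|\rho_0\|_{L^\infty},\max_{\overline B_R}f\}$. If
\begin{equation}\label{inward}
 (\nabla V+\beta\nabla^\perp V)\cdot\frac{x}{|x|}>\Big(\frac{(1+\beta^2)A}{\pi}\Big)^{1/2}\qquad\text{for }|x|=R,
\end{equation}
then any solution satisfies $\rho(t)\in\cA$ as long as it exists.
\end{lemma}

\begin{proof}
Choose $R'>R$ so close to $R$ that \eqref{inward} holds for $R\le|x|\le R'$ with $A$ replaced by $A'=\max\{A,\max_{\overline B_{R'}}f\}$. Suppose $\rho(t_0)\in\cA$. The support moves with bounded speed, so it stays in $B_{R'}$ for a short time after $t_0$. During this time \eqref{ren} with $b=(\rho-A')_+^2$ gives $\rho\le A'$. Comparison with a uniform disc of unit mass then yields $|\nabla g*\rho|\le(A'/\pi)^{1/2}$. Hence $v\cdot x<0$ for $R\le|x|\le R'$, and $\int(|x|-R)_+\rho$ does not increase. So the support stays in $\overline B_R$, and \eqref{ren} with $b=(\rho-A)_+^2$ gives $\rho\le A$. Since $\cA$ is closed, the lemma follows by continuation.
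\end{proof}

The last lemma of this section is a version, with a merely metric parameter, of the discriminant criterion for equisingularity of plane curves (cf. \cite{Z}). Let $(T,\delta)$ be a metric space. We call
\[
 Q_\tau(x,y)=y^m+q_1(\tau,x)y^{m-1}+\dots+q_m(\tau,x),\qquad \tau\in T,\quad m\ge1,
\]
a \emph{Lipschitz family on $|x|<2a$} if the $q_j$ are bounded, holomorphic in $x\in B_{2a}$, real for real $x$, and Lipschitz in $\tau$ uniformly in $x$.

\begin{lemma}\label{roots}
For every Lipschitz family there is an open dense set $T_0\subset T$ with the following property. Given $\tau_0\in T_0$ and $x_0\in[-a,a]$, there are $\varepsilon,C>0$ such that, for all $\tau$ near $\tau_0$:

\noindent{\rm(i)} there is $x_\tau\in\R$ with $|x_\tau-x_0|\le C\delta(\tau,\tau_0)$ and $|x_\tau|+\varepsilon<2a$;

\noindent{\rm(ii)} for each choice of sign, the distinct real roots of $Q_\tau(x_\tau\pm t,\cdot)$, $0<t<\varepsilon$, are continuous functions $y_1^\tau(t)<\dots<y_l^\tau(t)$, where $l\ge0$ does not depend on $\tau$ or $t$, and
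\[
 |y_j^\tau(t)-y_j^{\tau_0}(t)|\le C\delta(\tau,\tau_0).
\]
\end{lemma}

\begin{proof}
We use twice the fact that a bounded, integer-valued, lower semicontinuous function is locally constant on an open dense set. Indeed, on any nonempty open set it attains its maximum on an open subset.

\textbf{Step 1.} Let $k(\tau)$ be the largest number of distinct roots of $Q_\tau(x,\cdot)$ for $x\in B_{2a}$. This function is lower semicontinuous, so it is locally constant on an open dense set. Fix a point $\tau_1$ of that set, and let $k=k(\tau_1)$. If $y_1,\dots,y_m$ are the roots of $Q_\tau(x,\cdot)$ repeated according to multiplicity, put
\[
 \Lambda_\tau(x)=\sum_{|I|=k}\ \prod_{i,j\in I,\ i<j}(y_i-y_j)^2 ,
\]
where $I\subset\{1,\dots,m\}$. This is a real polynomial in $q_1,\dots,q_m$. For $\tau$ near $\tau_1$, all nonzero terms of the sum are equal, so $\Lambda_\tau(x)\neq0$ exactly when there are $k$ distinct roots. In particular $\Lambda_\tau\not\equiv0$.

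Choose $a'\in(a,2a)$ with $\Lambda_{\tau_1}\ne0$ on $|x|=a'$. By Rouch\'e's theorem, the number of distinct zeros of $\Lambda_\tau$ in $B_{a'}$ is bounded and lower semicontinuous near $\tau_1$. It is therefore locally constant on an open dense subset of a neighborhood of $\tau_1$. We let $T_0$ be the union of these subsets.

\textbf{Step 2.} Fix $\tau_0$ and $x_0$. Take $\varepsilon$ so small that the disc $|x-x_0|\le2\varepsilon$ lies in $B_{a'}$ and contains no zero of $\Lambda_{\tau_0}$ except possibly $x_0$. If $\Lambda_{\tau_0}(x_0)\ne0$, set $x_\tau=x_0$. Otherwise let $e$ be the multiplicity of $x_0$. Zeros cannot split, because their number is constant. Hence for $\tau$ near $\tau_0$ the disc contains exactly one zero $x_\tau$ of $\Lambda_\tau$, of multiplicity $e$. It is real by symmetry, and
\[
 x_\tau=\frac1{2\pi i e}\oint_{|x-x_0|=2\varepsilon}x\,\frac{\Lambda_\tau'(x)}{\Lambda_\tau(x)}\,dx .
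\]
This proves (i). In both cases $Q_\tau(x_\tau+u,\cdot)$ has exactly $k$ distinct roots for complex $u$ with $0<|u|\le\varepsilon$. These roots are locally holomorphic in $u$, with constant multiplicities. After the substitution $u=w^{N}$, $N=m!$, they become single-valued and bounded. So they extend to holomorphic functions $Y_1^\tau,\dots,Y_k^\tau$ on the disc $|w|\le\varepsilon^{1/N}$.

\textbf{Step 3.} On the circle $|w|=\varepsilon^{1/N}$ the values $Y_j^{\tau_0}(w)$ are uniformly separated. Surround them by disjoint discs of a fixed radius. For $\tau$ near $\tau_0$, Rouch\'e's theorem shows that each disc contains one of the $Y_j^\tau(w)$, hence exactly one, with the same multiplicity. After relabeling, the contour integral formula for this root gives
\[
 |Y_j^\tau(w)-Y_j^{\tau_0}(w)|\le C\delta(\tau,\tau_0)
\]
on the circle. By the maximum principle the same bound holds inside.

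Now restrict to $w=t^{1/N}$ or to $w=e^{i\pi/N}t^{1/N}$, with $0<t\le\varepsilon$. Complex conjugation permutes the $k$ distinct roots. By continuity, the permutation does not depend on $t$, and neither does the order of the real roots. At $t=\varepsilon$, separation shows that both are the same for $\tau$ as for $\tau_0$. This proves (ii).
\end{proof}

\section{Free Boundaries of Equilibria}

\subsection{An Analytic Equation for the Boundary}

\begin{lemma}\label{def}
Let $\mu\in\cS$, and suppose that $0\in K_\mu$ and $f(0)>0$. There are $s>0$, an integer $n\ge0$, a neighborhood $\cU$ of $\mu$ in $\cS$, and functions
\[
 F_\nu(z,\zeta)=z^n+b_1^\nu(\zeta)z^{n-1}+\dots+b_n^\nu(\zeta),\qquad\nu\in\cU,
\]
such that the $b_j^\nu$ are holomorphic and uniformly bounded in $B_s$,
\begin{equation}\label{lipF}
 \sup_{B_s}|b_j^\nu-b_j^{\nu'}|\le C\delta(\nu,\nu'),\qquad\nu,\nu'\in\cU,
\end{equation}
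and $F_\nu(z,\bar z)=0$ for all $z\in\partial K_\nu\cap B_s$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The Schwarz function.} Let $G(z,\zeta)$ be the holomorphic function near $(0,0)$ with $G(z,\bar z)=\partial V(z)$. Since $\partial_\zeta G(0,0)=f(0)/4\ne0$, there is a holomorphic function $\Gamma$ near $(0,G(0,0))$ with $\Gamma(z,G(z,\zeta))=\zeta$. For $\nu\in\cS$ put $h_\nu=-\partial(g*\nu)$. This function is holomorphic outside $K_\nu$, and it equals $\partial V$ on $K_\nu$. In particular $h_\mu(0)=G(0,0)$. On a fixed small disc $B$ about $0$, and for $\nu$ near $\mu$, we can therefore define
\[
 S_\nu(z)=\Gamma(z,h_\nu(z)).
\]
These functions are bounded in $W^{1,4}(B)$, they tend uniformly to $S_\mu$ as $\nu\to\mu$, and
\begin{equation}\label{S2}
 \|S_\nu-S_{\nu'}\|_{L^2(B)}\le C\delta(\nu,\nu').
\end{equation}
Moreover $S_\nu$ is holomorphic in $B\setminus K_\nu$ and equals $\bar z$ on $K_\nu\cap B$. Sobolev functions that agree on a set have the same gradient a.e. on it, so
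\begin{equation}\label{S1}
 \dbar S_\nu=\one_{K_\nu}\ \text{ a.e. in }B,\qquad \partial S_\nu=0\ \text{ a.e. in }K_\nu\cap B .
\end{equation}

The zero set of $S_\mu$ is countable. Indeed, the only zero in $K_\mu$ is $0$. If $S_\mu$ vanished identically on a component $U$ of $B\setminus K_\mu$, we would have $\partial U\cap B\subset\{0\}$, and so $U=B\setminus\{0\}$. This is impossible, since $0$ is in the support of the density $\mu$.

Hence we can choose $r$ with $\overline B_r\subset B$ and $S_\mu\ne0$ on $\partial B_r$. Take $s>0$ with $3s<\min\{r,\min_{\partial B_r}|S_\mu|\}$, and take $\cU$ so small that $|S_\nu-S_\mu|<s$ for $\nu\in\cU$. Then every convex combination of the $S_\nu$ has modulus larger than $2s$ on $\partial B_r$.

\textbf{Step 2. Power sums.} Write $\{u,w\}=\partial u\,\dbar w-\dbar u\,\partial w$. If $u,w\in W^{1,2}(B_r)$ and $w$ has compact support, integration by parts gives
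\begin{equation}\label{ibp}
 \int_{B_r}z^k\{u,w\}=k\int_{B_r}z^{k-1}\,w\,\dbar u,\qquad k\ge0,
\end{equation}
where the right side is $0$ for $k=0$. Fix $\nu\in\cU$ and write $S=S_\nu$, $\Omega=B_r\setminus K_\nu$. For $k\ge0$ define a distribution $p_k=p_k^\nu$ on $B_{2s}$ by
\begin{equation}\label{pk}
 \langle p_k,\varphi\rangle=\int_{B_r}z^k\varphi(S)\{S,\bar S\}+\int_{B_r}\bar S^{\,k}\varphi(\bar z),\qquad\varphi\in C_c^\infty(B_{2s}).
\end{equation}
Both $\varphi(S)$ and $\varphi(\bar z)$ have compact support in $B_r$. The bracket $\{S,\bar S\}=|\partial S|^2-|\dbar S|^2$ is the Jacobian of $S$. By \eqref{S1} it equals $-1$ a.e. on $K_\nu$, where also $\bar S=z$. So the contributions of $K_\nu$ to the two integrals cancel. Applying the area formula on $\Omega$, we see that $p_k$ is an integrable function. For a.e. $\zeta\in B_{2s}$, the value $p_k(\zeta)$ is the sum of the $k$-th powers of the following finite list:
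\begin{equation}\label{list}
 \text{the points $z\in\Omega$ with $S(z)=\zeta$, together with $\overline{S(\bar\zeta)}$ if $\bar\zeta\in\Omega$.}
\end{equation}

We claim that $p_k$ is holomorphic. By the chain rule,
\[
 (\dbar\varphi)(S)\{S,\bar S\}=\{S,\varphi(S)\},\qquad(\dbar\varphi)(\bar z)=\partial[\varphi(\bar z)] .
\]
Using \eqref{ibp} in the first integral of \eqref{pk} and integrating by parts in the second, we get
\[
 \langle p_k,\dbar\varphi\rangle=k\int_{B_r}z^{k-1}\varphi(S)\,\dbar S-k\int_{B_r}\bar S^{\,k-1}\varphi(\bar z)\,\overline{\dbar S}.
\]
By \eqref{S1}, both integrals equal $\int_{K_\nu\cap B_r}z^{k-1}\varphi(\bar z)$. The claim follows from Weyl's lemma. Since $p_0$ is integer-valued a.e., it is a constant $n\ge0$. The list \eqref{list} thus has $n$ entries for a.e. $\zeta$.

\textbf{Step 3. Dependence on $\nu$.} Let $\sigma=S_{\nu'}-S_\nu$ and $S_\theta=S_\nu+\theta\sigma$ for $0\le\theta\le1$. The chain rule gives
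\[
 \frac{d}{d\theta}\big(\varphi(S_\theta)\{S_\theta,\bar S_\theta\}\big)
 =\{S_\theta,\varphi(S_\theta)\bar\sigma\}-\{\bar S_\theta,\varphi(S_\theta)\sigma\}.
\]
As $\varphi(S_\theta)$ has compact support in $B_r$, we deduce from \eqref{ibp} that
\[
 \frac{d}{d\theta}\int_{B_r}z^k\varphi(S_\theta)\{S_\theta,\bar S_\theta\}
 =k\int_{B_r}z^{k-1}\varphi(S_\theta)\big(\bar\sigma\,\dbar S_\theta-\sigma\,\dbar\bar S_\theta\big).
\]
The right side is at most $C_k\|\varphi\|_{L^\infty}\|\sigma\|_{L^2}$ in modulus. The variation of the second integral in \eqref{pk} obeys the same bound. For $k=0$ both variations vanish, so $n$ does not depend on $\nu$. For $k\geq1$, \eqref{S2} gives $\|p_k^\nu-p_k^{\nu'}\|_{L^1(B_{2s})}\le C_k\delta(\nu,\nu')$. Since the functions are holomorphic,
\begin{equation}\label{lipp}
 \sup_{B_s}|p_k^\nu-p_k^{\nu'}|\le C_k\delta(\nu,\nu').
\end{equation}
They are also uniformly bounded, because the entries of \eqref{list} are.

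\textbf{Step 4. Conclusion.} Let $F_\nu(\cdot,\zeta)$ be the monic polynomial of degree $n$ whose roots have the power sums $p_1^\nu(\zeta),\dots,p_n^\nu(\zeta)$. Newton's identities and \eqref{lipp} give \eqref{lipF}. For a.e. $\zeta$ the roots are the entries of \eqref{list}. By continuity,
\[
 F_\nu\big(\overline{S_\nu(z)},\bar z\big)=0\qquad\text{for all }z\in B_s\setminus K_\nu .
\]
Letting $z$ tend to a point of $\partial K_\nu$, where $S_\nu=\bar z$, we finish the proof.
\end{proof}

\begin{lemma}\label{rect}
Let $\mu\in\cS$, $z_0\in K_\mu$ and $f(z_0)>0$. There are orthonormal coordinates $(x,y)$ centered at $z_0$, a rectangle $\cR=(-2a,2a)\times(-b,b)$ with $f>0$ on $\overline\cR$, a neighborhood $\cU$ of $\mu$ in $\cS$, and a Lipschitz family $(Q_\nu)_{\nu\in\cU}$ on $|x|<2a$, such that all roots of $Q_\nu(x,\cdot)$ satisfy $|y|<b$ and
\[
 \partial K_\nu\cap\cR\subset\{Q_\nu=0\}.
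\]
\end{lemma}

\begin{proof}
Lemma \ref{def} is local and applies after translating $z_0$ to $0$. Consider $P_\nu=|F_\nu(z,\bar z)|^2$ as a function of the two real coordinates. It extends holomorphically to a fixed neighborhood of $0$ in $\C^2$, with Lipschitz dependence on $\nu$. We have $P_\mu\not\equiv0$, since $F_\mu$ is monic and a holomorphic function that vanishes on $\{\zeta=\bar z\}$ vanishes identically. Rotate the coordinates so that $P_\mu(0,\cdot)\not\equiv0$. Then replace $P_\nu$ by $yP_\nu$, so that $P_\mu(0,0)=0$ in any case.

Choose $b$, then $a$, then $\cU$ so small that $|P_\nu|\ge c>0$ for complex $x,y$ with $|x|\le2a$, $|y|=b$. Let $Q_\nu(x,\cdot)$ be the monic polynomial whose roots are the zeros of $P_\nu(x,\cdot)$ in $|y|<b$. The power sums of these roots are
\[
 \frac1{2\pi i}\oint_{|y|=b}y^k\,\frac{\partial_yP_\nu}{P_\nu}\,dy .
\]
They are bounded, holomorphic in $x$, real for real $x$, and Lipschitz in $\nu$, as required.
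\end{proof}

\subsection{Lipschitz Motion of the Droplets}

At a given equilibrium, Lemma \ref{rect} does not make the droplets move in a Lipschitz way, since a multiple root may split. We now show that this does not happen at a suitably chosen point of any compact family.

\begin{proposition}\label{lip}
Let $\omega\subset\cS$ be compact, and let $\cO$ be a nonempty relatively open subset of $\omega$ such that $f>0$ on $K_\nu$ for all $\nu\in\cO$. Then there are $\mu\in\cO$ and $C,\gamma>0$ such that:

\noindent{\rm(i)} $\Phi_\mu$ takes finitely many values on $K_\mu$;

\noindent{\rm(ii)} $\dist(z,K_\mu)\le C\delta(\nu,\mu)$ for all $z\in K_\nu$ and all $\nu\in\omega$ near $\mu$;

\noindent{\rm(iii)} $|\{z:0<\dist(z,K_\mu)\le\eta\}|\le C\eta^\gamma$ for all small $\eta>0$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Choice of $\mu$.} We begin with the argument of Fort \cite{F}. Let $(U_j)$ be a countable base of open discs in $\R^2$. The sets
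\[
 W_j=\{\nu\in\omega:K_\nu\cap U_j\ne\emptyset\}=\Big\{\nu\in\omega:\int_{U_j}\nu>0\Big\}
\]
are open in $\omega$, so their boundaries are nowhere dense. By Baire's theorem, some $\mu_0\in\cO$ lies on none of these boundaries.

Any open set $N\supset K_{\mu_0}$ then contains $K_\nu$ for all $\nu\in\omega$ near $\mu_0$. To see this, cover $\overline B_R\setminus N$ by finitely many $U_j$ disjoint from $K_{\mu_0}$, and note that $\mu_0\notin\overline{W_j}$ for these $j$.

Apply Lemma \ref{rect} at each point of $K_{\mu_0}$. Finitely many of the half-size rectangles $\cR'=(-a,a)\times(-b/2,b/2)$ cover $K_{\mu_0}$. On an open neighborhood $T\subset\cO$ of $\mu_0$, the corresponding families $Q_\nu$ are all defined, and these half-size rectangles cover $K_\nu$. Lemma \ref{roots} provides finitely many open dense subsets of $T$. We choose $\mu$ in their intersection.

\textbf{Step 2. Proof of (i) and (ii).} Fix one of the rectangles. Apply Lemma \ref{roots} with $\tau_0=\mu$, and cover $[-a,a]$ by finitely many of the intervals $|x-x_0|<\varepsilon/2$. For each such interval and each sign, put $y_0^\nu=-b$, $y_{l+1}^\nu=b$, and define the \emph{cells}
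\[
 X_j^\nu=\{(x_\nu\pm t,y):0<t<\varepsilon,\ y_j^\nu(t)<y<y_{j+1}^\nu(t)\},\qquad0\le j\le l .
\]
For $\nu$ near $\mu$, the cells obtained from all rectangles and intervals form a finite family that covers $K_\nu$ up to a null set. Each cell is open and connected, and it does not meet $\partial K_\nu$. So it is either contained in $K_\nu$ or disjoint from $K_\nu$. Since $K_\nu$ is the support of a density, it follows that
\begin{equation}\label{cells}
 K_\nu\ \text{is the closure of the union of the cells $X_j^\nu$ contained in }K_\nu .
\end{equation}
The function $\Phi_\mu$ is constant on each cell contained in $K_\mu$, and (i) follows.

Suppose that $X_j^\mu$ is disjoint from $K_\mu$, and fix a closed disc $B'\subset X_j^\mu$. For $\nu$ near $\mu$ we have $B'\subset X_j^\nu$ and $\int_{B'}\nu<\int_{B'}f$, because $\int_{B'}\mu=0$ and $f>0$ on $B'$. By \eqref{eq}, the cell $X_j^\nu$ is not contained in $K_\nu$. Thus, for $\nu$ near $\mu$,
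\[
 X_j^\nu\subset K_\nu\quad\text{implies}\quad X_j^\mu\subset K_\mu .
\]
By Lemma \ref{roots}, every point of $X_j^\nu$ is within distance $C\delta(\nu,\mu)$ of $X_j^\mu$. Together with \eqref{cells}, this proves (ii).

\textbf{Step 3. Proof of (iii).} If $0<\dist(z,K_\mu)\le\eta$, a nearest point of $K_\mu$ lies in $\partial K_\mu\cap\cR'$ for one of the rectangles. For small $\eta$ we get $z\in\cR$ and $|Q_\mu(z)|\le C\eta$. If $Q_\mu$ has degree $m$ in $y$, this inequality forces $y$ to be within $(C\eta)^{1/m}$ of one of the $m$ roots of $Q_\mu(x,\cdot)$. Fubini's theorem gives (iii), where $1/\gamma$ is the largest of the degrees.
\end{proof}

\section{Convergence to Equilibrium}

Throughout this section $\rho$ satisfies the hypotheses of Theorem \ref{gen}. We choose $A$ so that $\rho(t)\in\cA$ for all $t$. By Lemma \ref{energy} and \eqref{eq}, Proposition \ref{lip} applies to the $\omega$-limit set. We fix the point $\mu\in\omega$ that it provides.

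\subsection{Uniqueness of the Limit}

The following proposition takes the place of the \L ojasiewicz--Simon inequality. The functional $\int\Psi\rho$ in it is a weighted sum of the masses lying near the different levels of $\Phi_\mu$.

\begin{proposition}\label{key}
There are $\Psi\in C^1(\R^2)$ and $r_0,C>0$ such that
\begin{equation}\label{grad}
 |\nabla\Psi|\le C|\nabla\Phi_\sigma|\quad\text{in }\overline B_R,\qquad\text{for all }\sigma\in\cA\text{ with }\delta(\sigma,\mu)\le r_0,
\end{equation}
and
\begin{equation}\label{quad}
 E(\nu)-E(\mu)-\int\Psi(\nu-\mu)\ge\frac14\delta(\nu,\mu)^2,\qquad\text{for all }\nu\in\omega\text{ with }\delta(\nu,\mu)\le r_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $c_1<\dots<c_L$ be the values of $\Phi_\mu$ on $K_\mu$. The set
\[
 Z=\Phi_\mu\big(\{z\in\overline B_R:\nabla\Phi_\mu(z)=0\}\big)
\]
is compact. It has measure zero, by Sard's theorem applied to the smooth function $\Phi_\mu$ on $\R^2\setminus K_\mu$. Hence each $(c_i,c_{i+1})$ contains a compact interval $J_i$ of positive length that is disjoint from $Z$. Choose $\Theta\in C^\infty(\R)$ with $\Theta(c_i)=c_i$ for all $i$ and with $\Theta'$ supported in $\bigcup J_i$. Set $\Psi=\Theta\circ\Phi_\mu$.

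On the compact set $\overline B_R\cap\Phi_\mu^{-1}(\bigcup J_i)$, the function $|\nabla\Phi_\mu|$ has a positive lower bound. The same is true of $|\nabla\Phi_\sigma|$, uniformly for $\sigma$ near $\mu$. Since $\nabla\Psi$ vanishes on the rest of $\overline B_R$, we obtain \eqref{grad}.

Next, let $\nu\in\omega$ be near $\mu$, and write $\delta=\delta(\nu,\mu)$. Fix $\alpha\in(0,1)$ with $\alpha+\gamma>1$. Given $z\in K_\nu$, let $z'$ be a nearest point of $K_\mu$. Then $|z-z'|\le C\delta$ by Proposition \ref{lip}(ii). Since $\nabla\Phi_\mu(z')=0$ and $\Phi_\mu\in C^{1,\alpha}(\overline B_R)$,
\[
 |\Phi_\mu(z)-\Phi_\mu(z')|\le C\delta^{1+\alpha}.
\]
The function $\Theta$ equals $c_i$ near $c_i$, so $\Psi(z)=\Phi_\mu(z')$ when $\delta$ is small. Thus $\Phi_\mu-\Psi$ vanishes on $K_\mu$ and is $O(\delta^{1+\alpha})$ on $K_\nu$. By Proposition \ref{lip}(ii) and (iii), $|K_\nu\setminus K_\mu|\le C\delta^\gamma$. Therefore
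\[
 \Big|\int(\Phi_\mu-\Psi)(\nu-\mu)\Big|=\Big|\int_{K_\nu\setminus K_\mu}(\Phi_\mu-\Psi)\,\nu\Big|\le C\delta^{1+\alpha+\gamma}\le\frac14\delta^2
\]
for small $\delta$. Combining this with \eqref{taylor}, we get \eqref{quad}.
\end{proof}

We now prove that $\omega=\{\mu\}$. Suppose that $\omega$ contains a point $\mu'\ne\mu$, and fix $0<r<\min\{r_0,\delta(\mu',\mu)\}$. Take $t_n\to\infty$ with $\rho(t_n)\to\mu$ and $\delta(\rho(t_n),\mu)<r$. The trajectory is continuous and accumulates at $\mu'$, so there is a first time $s_n>t_n$ at which $\delta(\rho(s_n),\mu)=r$. Along a subsequence, $\rho(s_n)$ tends to some $\nu\in\omega$ with $\delta(\nu,\mu)=r$.

On $[t_n,s_n]$ we can use \eqref{grad}. Since $|v|=(1+\beta^2)^{1/2}|\nabla\Phi_\rho|$, equation \eqref{1} and Lemma \ref{energy} give
\begin{equation}\label{cons}
 \Big|\int\Psi\big(\rho(s_n)-\rho(t_n)\big)\Big|\le\int_{t_n}^{s_n}\!\!\int|\nabla\Psi|\,|v|\,\rho\,dx\,dt
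 \le C\int_{t_n}^\infty D(\rho(t))\,dt\longrightarrow0 .
\end{equation}
Hence $\int\Psi(\nu-\mu)=0$. We also have $E(\nu)=E(\mu)$, by Lemma \ref{energy}. Then \eqref{quad} reads $0\ge r^2/4$, a contradiction. We conclude that
\begin{equation}\label{weak}
 \lim_{t\to\infty}\delta(\rho(t),\mu)=0 .
\end{equation}

\subsection{Strong Convergence}

Let $0\le\chi\le1$ be a smooth function with compact support in $\{f>0\}$ and equal to $1$ near $K_\mu$. Put
\[
 H(t)=\int\chi\rho\Big(\frac\rho f-1-\log\frac\rho f\Big),\qquad I(t)=\int\chi\,\frac{\rho(\rho-f)^2}{f}.
\]
For $u$ in a bounded subset of $(0,\infty)$ we have
\[
 c\,u(u-1)^2\le u(u-1-\log u)\le C\sqrt u\,|u-1| .
\]
Consequently $cI\le H\le CI^{1/2}$.

Let $b(x,\rho)$ be the integrand of $H$. Then $b-\rho\,\partial_\rho b=-\chi\rho(\rho-f)/f$ and $|\nabla_xb|\le C\sqrt\rho$. We apply \eqref{ren}, first with $\log(\rho+\varepsilon)$ in place of $\log\rho$, and then let $\varepsilon\to0$. This yields
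\[
 \frac{dH}{dt}\le-I+C\int\sqrt\rho\,|v|\le-cH^2+CD(\rho(t))^{1/2}.
\]
Since $D(\rho(t))\to0$, it follows that $H(t)\to0$, and so $I(t)\to0$. By the Cauchy--Schwarz inequality, $\int\chi\rho(\rho-f)\to0$. Using \eqref{weak} and \eqref{eq}, we obtain
\[
 \int\chi\rho^2\to\int\chi f\mu=\int\mu^2,\qquad\int(1-\chi)\rho^2\le A\int(1-\chi)\rho\to0 .
\]
Thus $\|\rho(t)\|_{L^2}\to\|\mu\|_{L^2}$, and the weak convergence is strong in $L^2$. The uniform bounds on density and support give \eqref{conv} with $K=K_\mu$. The stated properties of $K$ follow from Proposition \ref{lip}(i) and Lemma \ref{rect}.

It remains to check the last sentence of Theorem \ref{gen}. If $\nabla\Phi_\mu$ has no zero on the compact set $\Sigma\cap\overline B_R$ for some $\mu\in\omega$, the same holds for all $\nu\in\omega$ near $\mu$. As $\nabla\Phi_\nu=0$ on $K_\nu$, their supports miss $\Sigma$. Theorem \ref{gen} is proved, and Theorem \ref{main} is the case in which $\Delta V>0$.

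Finally, let $V$ be as in Corollary \ref{poly}, of degree $d\ge2$. For large $R$, the left side of \eqref{inward} is at least $cR^{d-1}$, while the right side can be taken $O(R^{(d-2)/2})$. By Lemma \ref{conf} every solution is bounded, and the corollary follows.

\section{Further Remarks}\label{rem}

\noindent(1) \textbf{A continuum of equilibria.} Let $\beta=0$ and
\[
 V=\lambda\big(|x|^4-x_1^2+3x_2^2\big),\qquad\Delta V=\lambda\big(16|x|^2+4\big).
\]
This potential has nondegenerate minima at $(\pm1/\sqrt2,0)$. Fix two small closed discs centered at these points, and let $A$ be the maximum of $\Delta V$ on them. On their boundaries the outward derivative of $V$ is of order $\lambda$, whereas $A^{1/2}$ is of order $\lambda^{1/2}$.

For $m\in[0,1]$, consider the densities bounded by $A$ that give mass $m$ to the first disc and mass $1-m$ to the second. If $\lambda$ is large, this class is nonempty, and the proof of Lemma \ref{conf} shows that it is invariant under the flow. By \eqref{taylor}, $E$ is strictly convex, so it has a unique minimizer $\mu_m$ in the class. This minimizer is an equilibrium, by \eqref{law}. The map $m\mapsto\mu_m$ is continuous and $m\mapsto E(\mu_m)$ is strictly convex. Hence no inequality of the form $|E(\rho)-E(\mu_m)|^{1-\theta}\le CD(\rho)^{1/2}$, $\theta<1$, holds for all $\rho$ near $\mu_m$. Corollary \ref{poly} applies to this example.

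\medskip
\noindent(2) \textbf{Other velocity laws.} Let $V$ be as in Theorem \ref{main}. The proof of \eqref{weak} applies to any weakly continuous curve in $\cA$ that solves \eqref{1} with a field $v$ satisfying
\[
 \int_0^\infty\!\!\int\rho\big(|v|^2+|\nabla\Phi_\rho|^2\big)\,dx\,dt<\infty .
\]
Indeed, such a curve is uniformly continuous for $\delta$, and $\frac d{dt}E=\int\rho v\cdot\nabla\Phi_\rho$ is integrable in time. So $\omega\subset\cS$ and $E$ is constant on $\omega$. In \eqref{cons} one uses $|\nabla\Psi||v|\le C(|v|^2+|\nabla\Phi_\rho|^2)$. In particular, bounded solutions converge weakly when $v=-M(x,t)\nabla\Phi_\rho$ with a bounded measurable mobility matrix $M$ whose symmetric part is uniformly positive.

\medskip
\noindent(3) \textbf{Cases not covered.} Lemma \ref{def} relies on one complex variable, on the analyticity of $V$, and on the condition $\Delta V\ne0$. We do not know whether convergence holds in dimension three or more, for merely smooth potentials, or when the hypothesis of Theorem \ref{gen} fails. Our argument is by contradiction and gives no rate of convergence.

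\begin{thebibliography}{99}

\bibitem{AS} L. Ambrosio and S. Serfaty, A gradient flow approach to an evolution problem arising in superconductivity, Comm. Pure Appl. Math. \textbf{61} (2008), 1495--1539.

\bibitem{BLL} A. L. Bertozzi, T. Laurent and F. L\'eger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, Math. Models Methods Appl. Sci. \textbf{22} (2012), suppl. 1, 1140005.

\bibitem{BS} P. Biane and R. Speicher, Free diffusions, free entropy and free Fisher information, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{37} (2001), 581--606.

\bibitem{BCF} F. Bolley, D. Chafa\"i and J. Fontbona, Dynamics of a planar Coulomb gas, Ann. Appl. Probab. \textbf{28} (2018), 3152--3183.

\bibitem{CRS} S. J. Chapman, J. Rubinstein and M. Schatzman, A mean-field model of superconducting vortices, European J. Appl. Math. \textbf{7} (1996), 97--111.

\bibitem{CCCF} L. Chizat, M. Colombo, R. Colombo and X. Fern\'andez-Real, Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies, arXiv:2603.01977.

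\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{DGM} C. Donati-Martin, B. Groux and M. Ma\"ida, Convergence to equilibrium in the free Fokker--Planck equation with a double-well potential, arXiv:1605.09663.

\bibitem{DS} M. Duerinckx and S. Serfaty, Mean-field dynamics for Ginzburg--Landau vortices with pinning and forcing, Ann. PDE \textbf{4} (2018), art. 19.

\bibitem{E} W. E, Dynamics of vortex liquids in Ginzburg--Landau theories with applications to superconductivity, Phys. Rev. B \textbf{50} (1994), 1126--1135.

\bibitem{F} M. K. Fort, Points of continuity of semi-continuous functions, Publ. Math. Debrecen \textbf{2} (1951), 100--102.

\bibitem{GP} B. Gustafsson and M. Putinar, An exponential transform and regularity of free boundaries in two dimensions, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998), 507--543.

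\bibitem{HM} H. Hedenmalm and N. Makarov, Coulomb gas ensembles and Laplacian growth, Proc. Lond. Math. Soc. \textbf{106} (2013), 859--907.

\bibitem{J} M. A. Jendoubi, A simple unified approach to some convergence theorems of L. Simon, J. Funct. Anal. \textbf{153} (1998), 187--202.

\bibitem{LZ} F. Lin and P. Zhang, On the hydrodynamic limit of Ginzburg--Landau vortices, Discrete Contin. Dynam. Systems \textbf{6} (2000), 121--142.

\bibitem{Sa} M. Sakai, Regularity of a boundary having a Schwarz function, Acta Math. \textbf{166} (1991), 263--297.

\bibitem{Se} S. Serfaty, Mean field limit for Coulomb-type flows, with an appendix by M. Duerinckx and S. Serfaty, Duke Math. J. \textbf{169} (2020), 2887--2935.

\bibitem{ST} R. Shu and E. Tadmor, Newtonian repulsion and radial confinement: convergence towards steady state, Math. Models Methods Appl. Sci. \textbf{31} (2021), 1297--1321.

\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. \textbf{118} (1983), 525--571.

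\bibitem{Z} O. Zariski, Studies in equisingularity I. Equivalent singularities of plane algebroid curves, Amer. J. Math. \textbf{87} (1965), 507--536.

\end{thebibliography}

\end{document}
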